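\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\Bd}{B_{\mathrm{def}}}

\title{Representation stability and arithmeticity for families of matrix groups}
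\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every increasing sequence of subgroups $G_k\subset\GL_k(R)$ containing the permutation matrices has homological stability, when $R$ is a finite ring or the ring of integers of a number field. More generally, every finitely generated $\FI$-group of integer block matrices has representation stable homology, also with twisted coefficients. The main step is to show that, apart from monomial and nilpotent pieces, such groups become arithmetic for large $k$, even when they contain no unipotent elements. As an application, we prove homological stability for the homotopy automorphisms of the wedge powers of any $1$-connected finite complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a ring and consider subgroups $G_k\subset\GL_k(R)$ with $G_k\subset G_{k+1}$ under the upper left inclusion. Let $\fS_k$ denote the group of $k\times k$ permutation matrices. The goal of this paper is to show that compatibility with $\fS_k$ is, by itself, enough to make the homology of such groups stabilize.

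\begin{convention}
The additive groups of the rings $R$ and $A$ are finitely generated. Examples are finite rings, rings of integers of number fields, and matrix rings over these.
\end{convention}

\subsection{Homological stability for matrix groups}

Stability theorems for matrix groups have been proved one family at a time: for general linear groups \cite{vdK}, for hyperbolic unitary groups \cite{MvdK}, and for certain $S$-arithmetic unitary groups \cite{Col}. See \cite{RWW} for a common framework. Each proof starts from a description of the groups and shows that an associated complex is highly connected. Our first result needs no description of the groups.

\begin{theorem}\label{thm:stab}
Let $R$ be finite or commutative. Let $G_1\subset G_2\subset\cdots$ be any sequence of groups with $\fS_k\subset G_k\subset\GL_k(R)$. Then for each $i$ the map $H_i(G_k;\Z)\to H_i(G_{k+1};\Z)$ is an isomorphism for all large $k$.
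\end{theorem}

\subsection{$\FI$-groups and representation stability}

Congruence subgroups do not contain $\fS_k$, but are normalized by it. Their homology is representation stable \cite{Put,CEFN,CMNR,GL}. To include them we use the category $\FI$ of finite sets and injections \cite{CEF}. An \emph{$\FI$-group} is a functor from $\FI$ to groups. Extension by the identity makes $S\mapsto\GL_S(R)$ an $\FI$-group $\GL(R)$. Its sub-$\FI$-groups are exactly the increasing sequences $K_k\subset \GL_k(R)$ with $K_k$ normalized by $\fS_k$.

We call an $\FI$-group $K$ \emph{finitely generated} if the images of some finite set of elements generate $K_k$ for all large $k$. A \emph{$K$-module} is an $\FI$-module $V$ with actions of $K_S$ on $V_S$ that are compatible with injections. An $\FI$-module has \emph{finite degree} if it is presented in finite degrees. When its values are finitely generated groups, this is the same as finite generation, which rationally implies representation stability \cite{CEF}.

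\begin{theorem}\label{thm:main}
Let $K$ be a sub-$\FI$-group of $\GL(R)$. Assume one of the following.
\begin{enumerate}[(a)]
\item $K$ is finitely generated.
\item $R$ is finite or commutative.
\item For each $k$, the image of $K_k$ in $\GL_k(R\otimes\Q)$ is an arithmetic subgroup of its Zariski closure.
\end{enumerate}
Then $K$ is finitely generated, and for every $K$-module $V$ of finite degree and every $i$, the $\FI$-module $H_i(K;V)$ has finite degree.

If moreover $\fS_k\subset K_k$, and the two resulting actions of $\fS_k$ on $V_k$ agree, then $H_i(K_k;V_k)\to H_i(K_{k+1};V_{k+1})$ is an isomorphism for all large $k$.
\end{theorem}

Theorem \ref{thm:stab} is a special case. Part (b) is a nonabelian counterpart of the Noetherian theorem of Church, Ellenberg, Farb and Nagpal \cite{CEFN}. For noncommutative $R$ some hypothesis is needed: if $h_1,h_2,\ldots$ freely generate a subgroup of $\GL_2(\Z)$, then the groups $\langle h_1,\ldots,h_k\rangle\wr\fS_k$ have unbounded first Betti number. Our proof does not give explicit stable ranges.

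\subsection{Thin groups}

Theorem \ref{thm:main} applies to groups given only by generators. Such a group could be thin, that is, of infinite index in the integer points of its Zariski closure \cite{Sar}. We show that for large $k$ the only source of thinness is the monomial case.

Let $A$ be an order in a semisimple $\Q$-algebra $B$, stable under an involution $*$ of $B$. Put $\U_k(A)=\{g\in M_k(A)\mid g^*g=1\}$. General linear groups are included, since $\GL_k(R)=\U_k(R\times R^{\mathrm{op}})$. A sub-$\FI$-group $K$ of $\U(A)$ is \emph{splitting} if every nonzero vector of every simple $B$-module, placed in one coordinate, is spread over at least two coordinates by some element of $K$. Let $Q\subset B$ be the right ideal of those $q$ for which $K$ fixes the constant columns with entry $q$. Let $\Gamma_k(n)\subset\U_k(A)$ consist of the matrices that fix these columns and are congruent to $1$ modulo $nA$.

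\begin{theorem}\label{thm:arith}
Suppose that $K\subset\U(A)$ is splitting and that its matrix entries additively generate $A$. Then there is an $n$ such that $K_k$ contains the commutator subgroup of $\Gamma_k(n)$ for all large $k$.
\end{theorem}

\begin{example}
Let $F$ be a number field with both real and complex places. Suppose $a,b\in\mathcal O_F$ are nonzero, generate $F$, and satisfy $a^2+b^2=1$. Let $K_k$ be generated by $\fS_k$ and the rotation $\left(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\right)$ of the first two coordinates. By Theorem \ref{thm:arith} and the normal subgroup theorem \cite{Mar}, $K_k$ has finite index in the cocompact lattice $\mathrm O_k(\mathcal O_F)$ for all large $k$. These groups have no nontrivial unipotent elements.
\end{example}

\subsection{Other fundamental groups}

Kupers and Miller \cite{KM} showed that for $1$-connected co-$\FI$-spaces, finite generation passes back and forth between cohomology and dual homotopy groups. Theorem \ref{thm:main} lets us pass from homotopy to homology in the presence of a large fundamental group. We use covariant functors.

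\begin{theorem}\label{thm:spaces}
Let $X$ be a functor from $\FI$ to the homotopy category of pointed connected CW complexes. Suppose that $\pi_i(X)$ has finite degree for $i\geq2$. Suppose that $\pi_1(X)$ has a finite subnormal series whose quotients are finitely generated $\FI$-modules or $\FI$-groups as in Theorem \ref{thm:main}. Then $H_i(X;\Z)$ has finite degree for all $i$.
\end{theorem}

\begin{theorem}\label{thm:wedge}
Let $X$ be a $1$-connected finite complex, and let $\hAut_*$ denote the monoid of pointed homotopy automorphisms. For each $i$, the map
\[H_i(B\hAut_*(X^{\vee k});\Z)\to H_i(B\hAut_*(X^{\vee(k+1)});\Z)\]
is an isomorphism for all large $k$.
\end{theorem}

For spheres, and with $2$ inverted, Theorem \ref{thm:wedge} is due to Miller, Patzt and Petersen \cite{MPP}. For general $X$, Lindell and Saleh \cite{LS} raised the question of stability and treated the rational homotopy groups.

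\subsection{Sources of the methods}

Coset complexes were related to the homology of $\FI$-groups in \cite{CMNR}, building on \cite{Cha,Put}. Our connectivity criterion is a relative form of the criteria for conic complexes in \cite{Kah,Bar}, combined with a nerve argument like that of \cite{MvdK}. Over finite rings, the dichotomy between monomial and classical behavior is familiar from the theory of finitary linear groups \cite{Hal}. We use Eichler transformations in place of the classification of finite simple groups.

The classical criteria for arithmeticity use unipotent elements \cite{Tit,Ven}. We work with reflections instead, as Kneser did for orthogonal groups \cite{Kne}. Two steps in the proof of Theorem \ref{thm:arith} are integral analogues of techniques from quantum computing: linear combinations of unitaries \cite{CW} and oblivious amplitude amplification \cite{BCCKS}. The congruence subgroup property is not used.

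\subsection{Organization of the paper}

Section \ref{sec:FI} contains general results on $\FI$-modules, $\FI$-groups and simplicial complexes. Section \ref{sec:unitary} treats monomial groups and congruence subgroups. In Section \ref{sec:main} we prove Theorems \ref{thm:main} and \ref{thm:arith}. Section \ref{sec:app} contains the applications.

\section{$\FI$-modules, $\FI$-groups and their properties}\label{sec:FI}

\subsection{$\FI$-modules of finite degree}

Write $[k]=\{1,\ldots,k\}$. For an $\FI$-module $V$, the total complex of the cube $T\mapsto V_T$, $T\subset[k]$, computes the $\FI$-homology of $V$ at $[k]$ \cite[Proposition 5.10]{CE}. Here $V_T$ lies in degree $k-|T|$. The module has finite degree exactly when this homology vanishes in degrees $0$ and $1$ for large $k$.

\begin{proposition}\label{prop:FI}
\begin{enumerate}[(i)]
\item Modules of finite degree are closed under kernels, cokernels, extensions, $\otimes$ and $\mathrm{Tor}$. The property depends only on the values on large sets.
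\item Submodules of finitely generated $\FI$-modules are finitely generated.
\item Let $V$ have finite degree and fix $i$. If $I$ is large enough, then for every $J$ disjoint from $I$, the total complex of $T\mapsto V_{J\cup T}$, $T\subset I$, is exact in degrees $\leq i$.
\item Let $C$ be a non-negatively graded complex of $\FI$-modules. Suppose that for each $i$ the total complex of $T\mapsto C_T$, $T\subset[k]$, is exact in degree $i$ for large $k$. Then every $H_i(C)$ has finite degree.
\item If $V$ has finite degree and each $\fS_k$ acts trivially on $V_k$, then $V_k\to V_{k+1}$ is an isomorphism for large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Closure under kernels and cokernels follows from \cite{CE}; see \cite[Section 2.2]{CMNR}. So a module of finite degree has a resolution by free $\FI$-modules, each generated in finite degree. Tensor products of such free modules are of the same kind, and shifting does not raise their degree. This gives (iii) and the rest of (i). Part (ii) is \cite[Theorem A]{CEFN}. Part (iv) follows by induction on $i$ from (iii) and the hyperhomology spectral sequence; compare \cite[Theorem B]{CMNR}. For (v), vanishing of $\FI$-homology in degree $0$ gives eventual surjectivity, and vanishing in degree $1$ then gives injectivity.
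\end{proof}

\subsection{Good $\FI$-groups}

\begin{definition}
An $\FI$-group $K$ is \emph{stable} if $H_i(K;V)$ has finite degree for all $i$ and all $K$-modules $V$ of finite degree. It is \emph{good} if it is stable and finitely generated.
\end{definition}

\begin{lemma}\label{lem:ext}
\begin{enumerate}[(i)]
\item Stable $\FI$-groups and good $\FI$-groups are closed under extensions.
\item If $K'\subset K$ and $K'_k=K_k$ for large $k$, then $K'$ is good if and only if $K$ is.
\item Finitely generated $\FI$-modules are good.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the Hochschild--Serre spectral sequence. For (ii), replace coefficient modules by zero on small sets. For (iii), choose a simplicial resolution $P_\bullet\to K$ by finitely generated free $\FI$-modules. The groups $P_p(S)$ have bases, which the structure maps send injectively to bases. So $H_*(P_p;V)$ is computed by a Koszul complex $\Lambda^*P_p\otimes V$ of $\FI$-modules of finite degree. Now use the spectral sequence $H_q(P_p;V)\Rightarrow H_{p+q}(K;V)$.
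\end{proof}

Suppose that the structure maps of $K$ are injective and that $K_S\cap K_T=K_{S\cap T}$ in $K_{S\cup T}$. The \emph{coset complex} $X_k(K)$ is the simplicial complex whose simplices are the cosets $gK_{[k]\setminus T}$, for $g\in K_k$ and $\emptyset\neq T\subset[k]$. We call $T$ the set of \emph{colors} of the simplex. These complexes are \emph{highly connected} if for each $m$ they are $m$-connected for large $k$.

\begin{lemma}\label{lem:coset}
If the coset complexes of $K$ are highly connected, then $K$ is stable. If they are connected for $k>c$, then for $k\geq c$ the group $K_k$ is generated by the subgroups $K_S$ with $|S|=c$.
\end{lemma}

\begin{proof}
The complex $X_k(K)$ is connected exactly when the groups $K_{[k]\setminus\{j\}}$ generate $K_k$. This gives the second claim.

Up to a shift, the augmented chain complex of $X_k(K)$ is the total complex of $S\mapsto\Z[K_k/K_S]$. Suppose $X_k(K)$ is $m$-connected. By Shapiro's lemma, the total complex of $S\mapsto C_*(K_S;M)$ is then exact in degrees $\leq m$, for every non-negatively graded complex $M$ of $K_k$-modules.

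Let $V$ have finite degree. Factor each edge of the cube $S\mapsto C_*(K_S;V_S)$ by first enlarging the module and then the group. Up to quasi-isomorphism, this writes its total complex as an iterated extension of pieces indexed by decompositions $[k]=I\sqcup J$. The piece for $(I,J)$ is the total complex of $S\mapsto C_*(K_S;M)$, $S\subset J$, where $M$ is the total complex of $T\mapsto V_{J\cup T}$, $T\subset I$. It is exact in any given range if $J$ is large, by the previous paragraph. The same holds if $I$ is large, by Proposition \ref{prop:FI}(iii). Now apply Proposition \ref{prop:FI}(iv).
\end{proof}

\begin{lemma}\label{lem:product}
Let $N$ be a sub-$\FI$-group of $S\mapsto H^S$ for a group $H$. Let $H_1$ be the union of the projections of the groups $N_k$ to the first factor. If $H_1$ is finitely generated, then $N$ is good.
\end{lemma}

\begin{proof}
Let $H_0$ consist of the $h$ with $(h,1,\ldots,1)\in N_k$ for some $k$. It is normal in $H_1$. Taking commutators of elements whose supports meet only in the first factor shows that $H_1/H_0$ is abelian. So this quotient is finitely presented, and $H_0$ is the normal closure of a finite set. Hence $H_0^k\subset N_k$ for large $k$, and this subgroup lies in the group generated by the images of finitely many elements of $N$. The coset complexes of $S\mapsto H_0^S$ are joins of $k$ nonempty sets, so this $\FI$-group is stable. The quotient is a submodule of $S\mapsto(H_1/H_0)^S$. Apply Proposition \ref{prop:FI}(ii) and Lemma \ref{lem:ext}.
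\end{proof}

\subsection{A connectivity criterion}

Below, the empty set counts as a simplex.

\begin{definition}
Let $X\subset Y$ be simplicial complexes with the same vertices. The pair is \emph{$r$-conic} if for every $\sigma\in Y$ and every set $\Omega$ of vertices with $|\sigma|+|\Omega|\leq r$, there is a vertex $v\notin\sigma\cup\Omega$ such that
\begin{enumerate}[(i)]
\item $\tau\cup v\in X$ for all $\tau\in X$ with $\tau\subset\sigma$, and
\item $\rho\cup v\in Y$ for all $\rho\in Y$ with $\rho\subset\sigma\cup\Omega$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:conic}
For each $m$ there is an $r$ such that $X$ is $m$-connected whenever $(X,Y)$ is $r$-conic.
\end{lemma}

\begin{proof}
We first treat $Y$. Let $Z$ be the $(m+1)$-skeleton of the full simplex on the vertex set. Extend the inclusion of $Y^{(m+1)}$ to a map $Z\to Y$ one cell at a time, so that each $i$-simplex lands in a subcomplex with at most $N_i$ vertices. Here $N_0=1$ and $N_i=(i+1)N_{i-1}+1$. For $r\geq N_{m+1}$ this is possible, since (ii) cones off the image of the boundary. As $Z$ is $m$-connected, so is $Y$.

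For $X$ we use induction on $m$, the case $m=-1$ being clear. Let $\sigma\in Y$ have at most $m+2$ vertices. Let $X_\sigma$ consist of the $\rho$ disjoint from $\sigma$ such that $\rho\cup\sigma\in Y$, and $\rho\cup\tau\in X$ for all $\tau\in X$ with $\tau\subset\sigma$. Let $Y_\sigma$ consist of the sets $\rho$ of vertices of $X_\sigma$ with $\rho\cup\sigma\in Y$. The pair $(X_\sigma,Y_\sigma)$ is $(r-m-2)$-conic: given $\sigma'$ and $\Omega$, apply the hypothesis to $\sigma\cup\sigma'$ and $\Omega$. So for large $r$ each $X_\sigma$ is $(m-1)$-connected.

Put $C(\sigma)=X_\sigma$ if $\dim\sigma\geq1$, and let $C(v)$ be the star in $X$ of a vertex $v$. These subcomplexes decrease as $\sigma$ grows. We build a map $\phi\colon Y^{(m+1)}\to X$ that sends each simplex $\sigma_0<\cdots<\sigma_p$ of the barycentric subdivision into $C(\sigma_0)$. There is no obstruction, since $p\leq m$ unless $\sigma_0$ is a vertex. On $X^{(m)}$, both $\phi$ and the inclusion send such a simplex into the star of $\sigma_0$ in $X$, which is contractible. So the two maps are homotopic. Thus $X^{(m)}\to X$ factors up to homotopy through the $m$-connected space $Y^{(m+1)}$, and is null-homotopic.
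\end{proof}

\section{Families of unitary groups}\label{sec:unitary}

Let $A$ be a ring with involution and let $K$ be a sub-$\FI$-group of $\U(A)$. Put $K_\infty=\bigcup K_k$, $\fS=\bigcup\fS_k$ and $G=K_\infty\fS$. These are groups of finitary matrices indexed by $\N$, and $K_\infty$ is normal in $G$. The \emph{support} of $g$ is the least $S$ with $g\in\U_S(A)$. A coordinate is \emph{fresh} if it lies outside the supports of all objects under discussion. We write $e_i$ for the standard columns, $\tau_{ij}$ for transpositions, and $\Delta(q)$ for the constant column with entry $q$. Scalars act on columns from the right.

We often use the following operation. Let $w$ be a column vector and let $u$ be a column of an element of $G$. Conjugate that element so that it is supported on $i$ and fresh coordinates, and apply it to $w$. This replaces the entry $w_i$ by the entries of $uw_i$, and we call it \emph{refining} $w_i$ by $u$. In particular, the set $E$ of entries of elements of $G$ is closed under products and under $*$. Its additive span is a subring, the \emph{entry ring}.

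\subsection{Monomial groups}\label{sub:mon}

Assume that $A$ is the entry ring. Assume also that either $B=A$ is finite and semisimple, or $A$ is an order in the semisimple algebra $B=A\otimes\Q$. A nonzero vector $v$ of a $B$-module is \emph{indivisible} if $g(e_1v)$ has only one nonzero entry for every $g\in G$. Thus $K$ is splitting if no simple module has an indivisible vector. In that case, repeated refinement shows:
\begin{equation}\label{eq:split}
\text{for $0\neq a\in B$, there are columns $u$ of $K_\infty$ such that $ua$ has arbitrarily many nonzero entries.}
\end{equation}

\begin{lemma}\label{lem:blocks}
If a simple $B$-module $V$ has an indivisible vector, then $V=\bigoplus_{\theta\in\Theta}V_\theta$ for a finite set $\Theta$, and $G$ permutes the subgroups $e_jV_\theta$.
\end{lemma}

\begin{proof}
Elements of $E$ send indivisible vectors to indivisible vectors or to zero. So the indivisible vectors span $V$. Call two of them equivalent if every $g\in G$ sends them to the same coordinate. Each class together with $0$ is a subgroup $V_\theta$, and $G$ permutes the $e_jV_\theta$. Suppose there is a relation among nonzero vectors from distinct classes. Applying an element that separates two of them gives a shorter one. So the sum is direct.
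\end{proof}

Write $B=B_0\times B_1$, where $B_1$ is the product of the $*$-simple factors over which $K$ is splitting. For each $*$-simple factor of $B_0$ choose a module as in Lemma \ref{lem:blocks}, and let $V=\bigoplus_{\theta\in\Theta}V_\theta$ be the sum of these modules. The group $\U_k(B_0)$ acts faithfully on $V^k$. So the image $P$ of $K$ in $\U(B_0)$ fits into an extension
\begin{equation}\label{eq:mon}
1\to N\to P\to\bar P\to1,\qquad N_S\subset\Aut(V)^S,\quad\bar P_S\subset\Sym(\Theta\times S).
\end{equation}

\begin{lemma}\label{lem:perm}
For a finite set $\Theta$, every sub-$\FI$-group $L$ of $S\mapsto\Sym(\Theta\times S)$ is good.
\end{lemma}

\begin{proof}
We use induction on $|\Theta|$, and consider the action of $L_\infty\fS$ on $\Theta\times\N$. Its orbits have the form $\Theta'\times\N$. If there are several, then $L$ is an extension of groups covered by the induction.

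Suppose the action is transitive and imprimitive. A proper block is finite, because some finitary permutation displaces it. It lies in a single set $\Theta\times\{j\}$, since otherwise transpositions would show that it meets all of these sets. So $L$ is an extension of its image on the blocks by a subgroup of $\Sym(\Theta)^S$. Apply the induction and Lemma \ref{lem:product}.

If the action is primitive, then $L_\infty\fS$ contains the alternating group by the Jordan--Wielandt theorem \cite[Section 3.3]{DM}. So its normal subgroup $L_\infty$ is trivial or contains the alternating group. In the second case $L_k\supset\mathrm{Alt}(\Theta\times[k])$ for large $k$. It remains to treat $S\mapsto\mathrm{Alt}(\Theta\times S)$, which is generated by $3$-cycles. In low dimensions, the simplices of its coset complex $X$ are the injections $\Theta\times T\to\Theta\times[k]$. So $(X,X)$ is $r$-conic for large $k$, and Lemmas \ref{lem:conic} and \ref{lem:coset} apply.
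\end{proof}

\subsection{Congruence subgroups}\label{sub:cong}

Let $A$ be an order in a semisimple $\Q$-algebra $B$ with involution. We call the $*$-simple factors of $B\otimes\R$ \emph{places}. A place is \emph{definite} if the involution on it is positive. The product $\Bd$ of the definite places carries an operator norm $|\cdot|$. In this subsection we assume:
\begin{equation}\label{eq:indef}
\text{every $*$-simple factor of $B$ has a place that is not definite.}
\end{equation}
Then $nA$ is dense in $\Bd$ for every $n$. Write $A_p=A\otimes\Z_p$.

We use the following classical theorem.

\begin{theorem}\label{thm:SA}
There is an $m_0$, depending only on $B$, with the following property. Let $U_0$ be a positive definite quadratic space over $\Q$ of dimension at least $m_0$. Let $h\in B$ be invertible, hermitian, and positive in $\Bd$. Then the solutions of $u^*u=h$ in $U_0\otimes B$ are dense in the product of the space of finite adelic solutions and the space of solutions over $\Bd$.
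\end{theorem}

Indeed, for each $*$-simple factor the variety of solutions is a homogeneous space of a simply connected classical group, with simply connected stabilizers. For $m_0$ large it has points over every completion, so it has a rational point \cite{Bvi}. The group acts transitively on the points over each $p$-adic field and each definite place, and on the integral points at almost all primes. Strong approximation for the group finishes the argument. See \cite[Theorems 6.4 and 7.12]{PR}.

\begin{corollary}\label{cor:waring}
After enlarging $m_0$, the following holds. For each $n$ there is a multiple $n'$ of $n$ such that every hermitian $h\in n'A$ that is positive definite in $\Bd$ equals $u^*u$ for some $u\in(nA)^{m_0}$.
\end{corollary}

\begin{proof}
Subtracting one small hermitian square, we may assume that $h$ is invertible. The standard lattice $\Z_p^{m_0}$ contains isotropic vectors $e,f$ with $e^*f\neq0$, and $e^*f=1$ if $p$ is odd. For suitable $n'$, the vector $n\big(e+fh/(2n^2e^*f)\big)$ is a solution in $(nA_p)^{m_0}$. Apply Theorem \ref{thm:SA}.
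\end{proof}

Let $Q\subset B$ be any right ideal, and define $\Gamma_k(n)$ as in the introduction. These groups form an $\FI$-group $\Gamma(n)$.

\begin{proposition}\label{prop:cong}
For each $m$ there is a $k_0$ such that $X_k(\Gamma(n))$ is $m$-connected for all $k\geq k_0$ and all $n$ divisible by $4$.
\end{proposition}

\begin{proof}
Fix a large $r$. Choose $q\in A$ with $qB=Q$, and put $\Delta=\Delta(q)\in A^k$. Consider pairs $(j,v)$, where $j\in[k]$ is a color and $v\in A^k$ satisfies
\[v^*v=1,\qquad\Delta^*v=q^*,\qquad v\equiv e_j \bmod n.\]
Let $Y$ be the complex of the sets $\sigma$ of such pairs that have distinct colors and satisfy:
\begin{enumerate}[(1)]
\item some $w\in A[1/n]^k$ is orthogonal to $\sigma$ and has $\Delta^*w=q^*$;
\item $|v_1^*v_2|<1/4r$ for distinct $v_1,v_2\in\sigma$.
\end{enumerate}
Let $X\subset Y$ consist of the pairwise orthogonal sets.

\emph{Claim.} Let $k$ be large in terms of $r$ and $A$. Let $\sigma\in Y$, let $\Omega$ be a set of vertices with $|\sigma|+|\Omega|\leq r$, and let $j$ be a color not occurring in $\sigma\cup\Omega$. Then there is a $v\in A^k$ such that
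\begin{enumerate}[(a)]
\item $v^*v=1$, $\Delta^*v=q^*$, $v\equiv e_j\bmod n$, and $v$ is orthogonal to $\sigma$;
\item $|v^*v_1|<1/4r$ for all $v_1\in\Omega$;
\item $v^*v'=1$ for some $v'\in A[1/n]^k$ orthogonal to $\Delta$, $\sigma$ and $\Omega$.
\end{enumerate}

The claim implies that $(X,Y)$ is $r$-conic. Indeed, if $w$ witnesses (1) for $\rho\subset\sigma\cup\Omega$, then $w-v'(v^*w)$ witnesses it for $\rho\cup v$.

To prove the claim, let $y$ be the matrix with columns $\sigma$. Choose a spare color $l$. By averaging, choose a coordinate $i$ at which all columns in $\sigma\cup\Omega$ are $O(k^{-1/2})$ in $\Bd$. Choose a subspace $W_0\subset\Q^k$ of bounded dimension such that $W=W_0\otimes B$ contains $\Delta$, $\sigma$, $\Omega$, $e_i$, $e_j$, $e_l$, and the standard columns of the colors of $\sigma$. Let $U_0$ be its orthogonal complement and $U=U_0\otimes B$. We first find local solutions.

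Suppose $p\mid n$. Take a nonzero $f\in U_0$ that is $p$-adically small. We look for $v=e_j+\eta+f$ with
\[y^*\eta=-y^*e_j,\qquad\Delta(1)^*\eta=0,\qquad e_j^*\eta=-\tfrac12(\eta^*\eta+f^*f).\]
Put $z=(y,\Delta(1),e_j)$, and let $z'$ consist of the standard columns of the colors of $\sigma$, together with $e_l$ and $e_j$. Then $z^*z'$ is invertible modulo $n$. So $z^*$ has a right inverse over $A_p$ with image in $W\otimes\Q_p$. Since $4\mid n$, the equations become a contracting fixed point problem for $\eta\in nA_p^k\cap(W\otimes\Q_p)$.

Over $\Bd$ we solve the same equations with $e_i$ in place of $e_j$, and with $k^{-1/2}\Delta(q_0)$ in place of $\Delta(1)$. Here $q_0$ is the self-adjoint idempotent generating $Q$ in $\Bd$. By (2), the matrix $z^*z$ is within $1/2$ of $\mathrm{diag}(1,\ldots,1,q_0,1)$. So for small $f$ there is a solution with $\eta=O(k^{-1/2})$, and it satisfies (b).

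Suppose $p\nmid n$, and take $w$ as in (1). A vector of $\Z_p^k$ is orthogonal to $W$ and $w$ when it satisfies a bounded number of linear conditions. As $p$ is odd, there are isotropic $e,f\in\Z_p^k$ with $e^*f=1$ that satisfy them. Then $v=w+e+f(1-w^*w)/2$ satisfies (a), and $v'=f$ satisfies (c).

Let $\mathcal S$ be a finite set of primes containing the divisors of $n$ and the primes at which $\Z_p^k$ does not split along $W_0\oplus U_0$. Write the local solutions as $w_p+u_p$ according to $W\oplus U$. In each case some vector of the completion of $U$ pairs to $1$ with $u_p$. Hence $u\mapsto u^*u$ is an open map to the hermitian elements near $u_p$.

The linear equations in (a) cut out an affine subspace of $W$. By \eqref{eq:indef} and strong approximation for affine spaces, it has a rational point $w$ that is integral outside $\mathcal S$ and close to $w_p$ at $\mathcal S$ and over $\Bd$. Then $h=1-w^*w$ is invertible, since it is close to $f^*f$ at a prime dividing $n$. The equation $u^*u=h$ has solutions near $u_p$ at $\mathcal S$ and over $\Bd$. For $p\notin\mathcal S$ it has the integral solution $e+fh/2$, with $v'=f$. For almost all $p$ the element $h$ is a unit, and then any integral solution $u$ satisfies (c) with $v'=uh^{-1}$. So Theorem \ref{thm:SA} gives a $u\in U$ for which $v=w+u$ satisfies (a) and (b), and satisfies (c) at every $p\nmid n$. Condition (c) is linear in $v'$, so it holds globally. This proves the claim.

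By Lemma \ref{lem:conic}, $X$ is $m$-connected. The stabilizer of the standard simplex with colors $T$ is $\Gamma_{[k]\setminus T}(n)$. It remains to show that $\Gamma_k(n)$ is transitive on the simplices of $X$ of low dimension with given colors. For orthogonal vertices $v,z$ of colors $i,j$, the reflection $s_{v,z}=1-(v-z)(v-z)^*$ swaps $v$ and $z$, fixes $\Delta$, and is congruent to $\tau_{ij}$ modulo $n$.

By induction on dimension, it suffices to compare simplices $\sigma\cup v$ and $\sigma\cup\tilde v$, where $v$ and $\tilde v$ have the same color $j$. The claim gives $z_1$ of a new color $i$, orthogonal to $\sigma\cup v$, with $\sigma\cup\{\tilde v,z_1\}\in Y$. It then gives $z_2$ of a new color $l$, orthogonal to $\sigma\cup\{\tilde v,z_1\}$. Finally choose $z_3,z_4$ of colors $i,l$ with $\sigma\cup\{\tilde v,z_3,z_4\}\in X$. The product
$s_{z_3,z_4}s_{\tilde v,z_2}s_{z_2,z_1}s_{z_1,v}$
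fixes $\sigma$, sends $v$ to $\tilde v$, and is congruent to $1$ modulo $n$.
\end{proof}

\begin{lemma}\label{lem:neat}
Let $n\geq3$, and let $\Gamma\subset\U_c(A)$ be a subgroup whose elements are congruent to $1$ modulo $n$. Then $\Gamma$ is generated by its elements lying in any given neighborhood of $1$ in $\U_c(\Bd)$.
\end{lemma}

\begin{proof}
The eigenvalues of an element of $\Gamma$ generate a torsion-free group \cite[Section 17]{Bor}. So each element generates a dense subgroup of a torus in the compact group $\U_c(\Bd)$. Hence the closure of $\Gamma$ is connected. A dense subgroup of a connected group is generated by its elements near $1$.
\end{proof}

\section{The proof of the main theorem}\label{sec:main}

\subsection{Finite portion of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:finite}
If $A$ is finite, then every sub-$\FI$-group $K$ of $\U(A)$ is good.
\end{proposition}

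We may assume that $A$ is the entry ring. Let $J$ be its radical. The kernel of $K\to\U(A/J)$ has a filtration whose quotients are submodules of $S\mapsto M_S(J^a/J^{a+1})$, so it is good. We may therefore assume that $A=B_0\times B_1$ is semisimple. The kernel of $K\to\U(B_1)$ is good by \eqref{eq:mon} and Lemmas \ref{lem:product} and \ref{lem:perm}. So for the rest of this subsection we assume that $K$ is splitting.

Choose $\ell\geq2$ with $\ell A=0$. Let $\mathcal T\subset A$ be the set of elements that occur arbitrarily many times in single columns of elements of $K_\infty$.

\begin{lemma}\label{lem:eichler}
The set $\mathcal T$ spans $A$ additively. Let $t\in\mathcal T$, let $I,I'$ be disjoint sets of size $\ell$, and put $z=(\sum_{i\in I'}e_i-\sum_{i\in I}e_i)t$. Let $\beta=(e_i-e_{i'})a$ with $a\in A$ and $i,i'\notin I\cup I'$. Then for some $c\in A$, the group $K_\infty$ contains
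\begin{equation}\label{eq:eichler}
1+\beta z^*-z\beta^*+zcz^*.
\end{equation}
\end{lemma}

\begin{proof}
Refinement shows that $E\mathcal T\subset\mathcal T$, so $\mathcal T$ spans a left ideal. By \eqref{eq:split} and the pigeonhole principle, its right annihilator is zero. So this ideal is $A$.

After renaming coordinates, there is a $g\in K_\infty$ such that $u=ge_1$ has entry $t$ on $I$, with $1\notin I$, and such that $I'$ and a further coordinate $0$ are fresh. Let $\pi\in\fS$ exchange $I$ and $I'$, and put $\alpha=u-e_0$. Then $\pi\alpha=\alpha+z$, $z^*z=0$, $z^*\alpha=0$ and $\alpha^*\alpha=2$. The elements $s=g\tau_{01}g^{-1}=1-\alpha\alpha^*$ and $\pi s\pi^{-1}$ both lie in $\tau_{01}K_\infty$. So $K_\infty$ contains their product, which is $1+\alpha z^*-z\alpha^*-zz^*$.

Let $\mathcal M$ be the set of columns $\beta$ with $z^*\beta=0$ for which $K_\infty$ contains an element \eqref{eq:eichler}. Multiplying such elements adds the columns $\beta$. So $\mathcal M$ is a group, and it is stable under the elements of $G$ that fix $z$. Subtracting from $\alpha\in\mathcal M$ its image under the transposition of $0$ with a fresh coordinate shows that $e_i-e_{i'}\in\mathcal M$. Suppose $(e_i-e_{i'})a\in\mathcal M$ and $b\in E$. Refining the $i$th entry gives an element of $\mathcal M$ with an entry $ba$ outside $I\cup I'$. The same subtraction shows that $(e_i-e_{i'})ba\in\mathcal M$. Since $E$ spans $A$, the lemma follows.
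\end{proof}

Put $\bar K_S=K_\infty\cap\U_S(A)$. Call a column in $A^k$ a \emph{marker} if it equals $\Delta(q)$ for some $q$ whose infinite constant column is fixed by $K_\infty$. Call a $k\times r$ matrix $y$ \emph{generic} if $y\lambda$ is not a marker for any nonzero $\lambda\in A^r$. The group $\bar K_k$ preserves these notions.

\begin{lemma}\label{lem:compress}
For each $r$ there is an $m$ such that, for large $k$, every generic $k\times r$ matrix is $\bar K_k$-equivalent to one with at most $m$ nonzero rows.
\end{lemma}

\begin{proof}
Define the \emph{spread} of a column as the least number of entries that must be changed to make it constant. We claim that for each $b$ there is a $c(b)$ with the following property: for large $k$, any column that is not a marker can be given spread at least $b$ by an element of $\bar K_k$ with support of size at most $c(b)$. To see this, write a column of spread less than $b$ as $\Delta(a)+w$, where $w$ has fewer than $b$ nonzero entries. If $\Delta(a)$ is not a marker, apply $b$ disjoint copies of an element that moves it, away from $w$. Otherwise $w\neq0$, and we refine a nonzero entry of $w$ using \eqref{eq:split}. Since $A$ is finite, the supports used are bounded.

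List the nonzero vectors of $A^r$ as $\lambda_1,\ldots,\lambda_L$. Put $b=2\ell L$ and $b_i=b+\sum_{j>i}c(b_j)$. Apply the claim to $y\lambda_1,y\lambda_2,\ldots$ in turn, with the bounds $b_1,b_2,\ldots$. An element changes a spread by at most the size of its support. So in the end every $y\lambda_j$ has spread at least $b$.

Next choose columns $z_1,\ldots,z_L$ as in Lemma \ref{lem:eichler}, with disjoint supports, such that $z_j^*y\lambda_j\neq0$. This is possible for the following reason. Outside the earlier supports, $y\lambda_j$ has a pair of different entries and $\ell-1$ further pairs of equal entries. Distribute each pair between $I$ and $I'$. The difference $a$ of the sums over $I'$ and $I$ is then nonzero, and $t^*a\neq0$ for some $t\in\mathcal T$.

No nonzero $\lambda$ is killed by all the rows $z_j^*y$. As $A$ is semisimple, these rows generate $A^r$ as a left module. Let $i,i'$ lie outside the supports of all the $z_j$. The element \eqref{eq:eichler} for $z_j$ adds $az_j^*y$ to row $i$ of $y$. Otherwise it changes only row $i'$ and the rows in the support of $z_j$, and it preserves all the rows $z_l^*y$. So we can clear every row outside these supports except row $i'$.
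\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
A vertex of $X_k(\bar K)$ is a color $j$ together with a column $ge_j$. Let $X$ consist of the simplices with fewer than $k$ vertices. Let $Y\supset X$ consist of the sets of vertices with distinct colors whose columns form a generic matrix. We show that $(X,Y)$ is $r$-conic for large $k$.

Let $\sigma$ and $\Omega$ be given. By Lemma \ref{lem:compress}, we may assume that the columns of $\sigma$ are supported on a set of bounded size. Up to permutations, there are only finitely many possibilities for $\sigma$. So there is a set $S\subset[k]$ of bounded size, containing the colors of $\sigma$, such that each $\tau\in X$ contained in $\sigma$ is the image of a standard simplex under $\bar K_S$. Then $(j,e_j)$ satisfies condition (i) for all $j\notin S$.

Suppose that $j$ is also not a color of $\Omega$. Condition (ii) can then fail only if some $e_ja$ with $a\neq0$ lies in the span of the markers, $\sigma$ and $\Omega$. This span has bounded cardinality, so only boundedly many $j$ are excluded.

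By Lemmas \ref{lem:conic} and \ref{lem:coset}, $\bar K$ is stable and is generated by some finite group $\bar K_c$. This group lies in some $K_{c'}$, so $K_k=\bar K_k$ for large $k$.
\end{proof}

\subsection{Arithmetic portion of Theorem \ref{thm:main}}

In this subsection $A$, $B$, $K$ and $Q$ are as in Theorem \ref{thm:arith}. Put $\alpha=e_1-e_2$. A \emph{root} is an element $y$ of the orbit $G\alpha$, and the roots $e_i-e_j$ are \emph{standard}. The reflection $s_y=1-yy^*$ in a root is conjugate to $\tau_{12}$, so it lies in $G$. We will show that every vector that is close enough to a standard root, and satisfies the obvious equations, is a root.

Let $D$ be the set of entries of roots. Then $D=-D$, $E\subset D\subset E-E$ and $ED\subset D$.

Let $x_1,\ldots,x_s$ be entries in distinct positions of a row of an element of $G$. Let $y_1,\ldots,y_s$ be entries in distinct positions of a column. We call the map
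\[\Phi\colon B^s\to B,\qquad\Phi(d)=\textstyle\sum_ix_id_iy_i\]
an \emph{operation}. It maps $D^s$ into $D$. Indeed, refining both entries of $\alpha$ by the column gives a root containing $\sum_i\alpha_iy_i$, where the $\alpha_i$ are disjoint standard roots. Move each $\alpha_i$, using fresh coordinates, to a root with an entry $d_i$. The result has the entries $d_iy_i$ in distinct positions, and we combine them using the row. In the same way $\Phi(E^s)\subset E$. Values of operations that use disjoint positions of one column occur in distinct positions of a single root, or of a single column if the inputs lie in $E$.

\begin{lemma}\label{lem:repeat}
For each $M$ there is a surjective operation $\Phi$ with the following property. Whenever $M$ values of $\Phi$ on $D^s$ are divided into groups, the sums of the groups occur in distinct positions of one root.
\end{lemma}

\begin{proof}
Fix $m$. For a column $u$, the set of $a\in B$ for which $ua$ has at most $m$ nonzero entries is a finite union of subspaces. Refining $u$ can only shrink this set, and by \eqref{eq:split} it can remove any given $a\neq0$. By Noetherianity, the set is $\{0\}$ for some $u$. The entries of this $u$ generate $B$ as a left ideal even after any $m$ of them are deleted. Call such a column \emph{ample}. Its adjoint is a row with the same property for right ideals.

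Given an ample row and column with $m$ large, we can form any prescribed number of surjective operations using disjoint positions. Indeed, the subspaces $xBy$ span $B$ as $x$ and $y$ range over the unused entries, so we can choose pairs greedily.

Next we find repeated entries. Let $u$ be the first column of $g$, and let $t$ be a partial sum of $\sum_iu_i^*u_i=1$. Applying separate copies of $g^{-1}$ to the two parts of $u$ gives a column containing both $t$ and $1-t$. Refining these two entries by this same column gives a column containing $t(1-t)$ twice.

Suppose that all such elements $t(1-t)$ vanish in a $*$-simple factor $B'$. Then in $B'$ the elements $u_i^*u_i$ of any column are orthogonal idempotents, so at most $\dim B'$ of them are nonzero. Let $\Phi,\Phi'$ be surjective operations using disjoint positions. Some element $e=\Phi(d)+\Phi'(d')$ with inputs in $E$ has $e^*e\neq0$ in $B'$. For otherwise, polarization and the fact that $E$ spans $B$ would give $a^*a'+a'^*a=0$ for all $a,a'\in B'$. Using many disjoint pairs $\Phi,\Phi'$, we get a column with more than $\dim B'$ such entries, which is a contradiction.

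The elements that occur twice in some column span a two-sided ideal, by refinement. We have shown that this ideal is $B$. Refine successive entries of an ample column by columns with a repeated entry, chosen each time to reduce the common right annihilator of the repeated entries obtained so far. This gives a column containing two disjoint copies of a tuple $(y_l)$ that generates $B$ as a left ideal. Iterating, we get any number of copies of such a tuple, whose length we may cut down to at most $\dim B$. With enough copies, $\Phi(w)=\sum_{l,l'}y_l^*w_{ll'}y_{l'}$ has the required property.
\end{proof}

The convex hull of $D$ in $B\otimes\R$ is symmetric and has nonempty interior. Let $B_u$ be the largest subspace it contains. We get the same subspace from $\pm E$, so $B_u$ is a $*$-stable two-sided ideal. Write $B\otimes\R=B_b\times B_u$. The set $D$ is bounded in $B_b$.

By Lemma \ref{lem:repeat}, $D$ has infinite image in each simple factor of $B$. As $D$ lies in a lattice, each simple factor contributes to $B_u$. Since $E$ is bounded at definite places, \eqref{eq:indef} holds and $\Bd\subset B_b$.

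We give $B$ the topology in which the basic neighborhoods of $0$ are the sets of elements of $nA$ of norm less than $\varepsilon$ in $B_b$. The word \emph{near} refers to this topology. Every neighborhood of $0$ contains invertible elements of $B$, and multiplication by a fixed element of $B$ is continuous.

\begin{lemma}\label{lem:extract}
For each $r$, any $r$ elements of $A$ that are sufficiently near $0$ occur in distinct positions of one root.
\end{lemma}

\begin{proof}
Let $D_M$ be the set of sums of $M$ elements of $D$. These sets increase with $M$, and their union is $A$. We first show that, for some $M$, the projection of $D_M$ to $B_u$ comes within a bounded distance of every point.

Let $\Phi$ be as in Lemma \ref{lem:repeat} for $\dim B+2$ summands, and let $\Psi\colon B_u\to B_u^s$ be a linear right inverse of $\Phi$. Choose $\rho$ greater than the covering radius of the projection of $\Phi(A^s)$ to $B_u$. Let $C\geq2\|\Psi\|$. By Carath\'eodory's theorem, $C$ times the identity of $B_u$ equals $\sum_i\theta_ib_i$, with at most $\dim B+1$ terms, $b_i\in E$ and $\sum|\theta_i|\leq1$. Then every $\omega\in B_u$ can be written as
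\[\omega=\textstyle\sum_i\Phi(b_i\omega_i),\qquad\omega_i=\theta_i\Psi(\omega)/C,\]
and the components of each $\omega_i$ have norm at most $\|\omega\|/2$.

Suppose these components are within $\rho$ of the components of some $d_i\in(D_M)^s$. Then $\sum_i\Phi(b_id_i)$ is within $L\rho$ of $\omega$, where $L$ does not depend on $M$ or $\omega$. Adding $\Phi(a)$, with $a$ taken from a fixed finite subset of $A^s$, reduces the error to $\rho$. Choose $M$ so that this finite set lies in $(D_M)^s$. Then $\Phi(a)+\sum_i\Phi(b_id_i)\in D_M$, by the choice of $\Phi$. Induction on the size of $\|\omega\|$ shows that every $\omega$ is within $\rho$ of $D_M$.

Now let $w\in A$ have norm at most $1$ in $B_b$. It differs from an element of $D_M$ by an element of $A$ that is bounded in both $B_b$ and $B_u$, and there are finitely many of those. So all such $w$ lie in a single set $D_{M'}$.

Finally, let $\Phi'$ be as in Lemma \ref{lem:repeat} for $rM'$ summands. It has a right inverse that is linear over the center of $B$, and hence continuous. So an element near $0$ is the image under $\Phi'$ of a tuple of elements of $D_{M'}$. It is therefore a sum of $M'$ values of $\Phi'$ on tuples from $D$.
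\end{proof}

Fix $c$, and let $\alpha_c$ be the matrix whose columns are $c$ disjoint standard roots $e_i-e_{i'}$, $i\in[c]$.

\begin{lemma}\label{lem:amplify}
We have $B_b=\Bd$. For each $c$ there is an $n$ such that $\alpha_cU\in G\alpha_c$ for all $U\in\U_c(A)$ with $U\equiv1\bmod n$.
\end{lemma}

\begin{proof}
We may assume that $c$ is large. Group the coordinates into blocks of size $c$. Then $G$ is a splitting group with entry ring $M_c(A)$, its bounded part is $M_c(B_b)$, and $\alpha_c$ is its standard root. For the moment we use block notation and write $\alpha$ for $\alpha_c$.

Fix an invertible $m$ near $0$, and let $U$ be unitary and near $1$. By Lemma \ref{lem:extract}, there is a root $z$ with entries $-m^*$, $0$ and $(U-1)m^{-1}$ in the positions $0$, $1$ and $2$. Then $z^*(e_1-e_0)=m$. So the root
\[y=s_z(e_1-e_0)=e_1-e_0-zm\]
satisfies $\alpha^*y=U$, and hence $y^*\alpha U=1$. Therefore
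\[s_ys_\alpha(-y)=s_y(\alpha U-y)=\alpha U,\]
and $\alpha U$ is a root.

The $U\in\U_c(A)$ with $\alpha_cU\in G\alpha_c$ form a group, which we have shown to contain all elements near $1$. By strong approximation, its closure in $\U_c(B_b)$ contains the identity component of the derived group. Its entries lie in $D$, so this component is compact. Hence $B_b=\Bd$, and Lemma \ref{lem:neat} finishes the proof.
\end{proof}

To distinguish $K_\infty$ from $G$, define the \emph{type} of a root $y$ as the image of $s_y$ in $G/K_\infty$.

\begin{lemma}\label{lem:type}
For each $c$ there is an $n$ with the following property. If $\lambda\in A^c$ satisfies $\lambda^*\lambda=1$ and $\lambda\equiv e_1\bmod n$, then $\alpha_c\lambda$ is a root of type $\tau_{11'}$.
\end{lemma}

\begin{proof}
Let $n_0$ be given by Lemma \ref{lem:amplify} for blocks of size $2c+2m_0+2$. Consider one or two orthonormal columns that are congruent modulo $n_0$ to distinct standard columns. They are columns of a unitary matrix congruent to $1$ modulo $n_0$: swap the standard columns with fresh ones, and then use reflections to swap the fresh ones with the given columns. So such columns yield roots, and two of them yield a pair that is $G$-equivalent to a pair of disjoint standard roots.

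The group $G/K_\infty$ is a quotient of $\fS$. If it has order at most $2$, there is nothing more to prove. Otherwise it is $\fS$, and the two roots above have distinct types. The type of $\alpha_c\lambda$ is a transposition that commutes with all permutations preserving $\pm\alpha_c\lambda$. So it equals $\tau_{ii'}$ for some $i$ such that $\lambda_i$ is nonzero and occurs only once in $\lambda$.

Suppose $i\neq1$. Take for $n$ a multiple of $n_0$ large enough for the use of Corollary \ref{cor:waring} below. Choose $a\equiv1\bmod n$ that is small in $\Bd$. The column $w=(e_i-\lambda\lambda_i^*)a$ is orthogonal to $\lambda$ and congruent to $e_i$. Let $w'$ be $w$ with its $i$th entry deleted. By Corollary \ref{cor:waring}, there is a $u\equiv0\bmod n_0$ such that $\mu=(w,w',u,u)$ satisfies $\mu^*\mu=1$. Every entry of $\mu$ other than the $i$th is repeated. So the root given by $\mu$ also has type $\tau_{ii'}$. This is a contradiction, since $\mu$ is orthogonal to $\lambda$.
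\end{proof}

\begin{lemma}\label{lem:roots}
Fix $c\geq2$. Let $\beta\in A^c$ satisfy $\beta^*\beta=2$ and $\Delta(q)^*\beta=0$ for all $q\in Q$. If $\beta$ is sufficiently near $\alpha$, then it is a root of type $\tau_{12}$.
\end{lemma}

\begin{proof}
An element $q$ lies in $Q$ exactly when $\Delta(q)$ is orthogonal to all roots. Since $B$ is semisimple and the standard roots span the vectors with sum zero, the roots span the $B$-module of vectors orthogonal to all these $\Delta(q)$. Pair each $i\in[c]$ with a new coordinate $i'$. Choose roots $\gamma_1,\ldots,\gamma_t$ whose span contains all vectors of this module that are supported on these $2c$ coordinates. Choose disjoint fresh standard roots $h_1,\ldots,h_t$.

Let $n$ be given by Lemma \ref{lem:type} for a block size larger than all those used below. These sizes are bounded in terms of $c$, $t$ and $m_0$. We will use the following construction. Suppose $y_1,y_2,\ldots$ are the images of disjoint standard roots under one element of $G$, and $a_1,a_2,\ldots$ are sufficiently near $0$. Then there is a root
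\begin{equation}\label{eq:complete}
y=\textstyle\sum_iy_ia_i+\zeta
\end{equation}
whose type is a fresh transposition, where $\zeta$ is an $A$-linear combination of $m_0+1$ disjoint fresh standard roots. To obtain it, give the first fresh root a coefficient that is small in $\Bd$ and congruent to $1$ modulo a large multiple of $n$. Choose the other coefficients in $nA$ by Corollary \ref{cor:waring}, so that $y^*y=2$. Then apply Lemma \ref{lem:type}.

Fix an invertible $\eta\in nA$ near $0$. By \eqref{eq:complete} there is a root
\[y_0=\textstyle\sum_i(e_i-e_{i'})\beta_i\eta+\sum_lh_l\eta+\zeta_0.\]
Its pairing $m=y_0^*\beta=2\eta^*$ does not depend on $\beta$. Putting $\alpha'=e_{1'}-e_{2'}$, we get
\[s_{y_0}\beta=\alpha(1-\eta m)+\alpha'\eta m-\textstyle\sum_lh_l\eta m-\zeta_0m+\delta.\]
Here $\delta$ has the component $(\beta-\alpha)(1-\eta m)$ on the original coordinates and $(\beta-\alpha)\eta m$ on the new ones. It is orthogonal to all $\Delta(q)$. So $\delta=\sum_l\gamma_l\delta_l$, where the $\delta_l$ tend to $0$ as $\beta$ tends to $\alpha$.

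We remove the terms $\gamma_l\delta_l$ one at a time. Let $x$ be the current vector. It satisfies $x^*x=2$ and $h_l^*x=-2\eta m$. Put $m'=-2\eta^*\eta m$ and $a=\delta_l(m')^{-1}$. Define $b$ by the equation
\[a^*\gamma_l^*x+b^*h_l^*x=m'.\]
The element $\gamma_l^*x$ lies in $A$ and is bounded in $\Bd$. So $a$ tends to $0$ and $b$ tends to $\eta$ as $\beta$ tends to $\alpha$. By \eqref{eq:complete} there is a root $y_l=\gamma_la+h_lb+\zeta_l$, and $y_l^*x=m'$. Therefore
\[s_{y_l}x=x-\gamma_l\delta_l-h_lbm'-\zeta_lm'.\]

After $t$ steps we reach a vector of norm $2$ that is a combination of disjoint standard roots. The coefficient of $\alpha$ is congruent to $1$ modulo $n$, and the other coefficients are congruent to $0$. By Lemma \ref{lem:type}, it is a root of type $\tau_{12}$. The types of the $y_l$ commute with $\tau_{12}$, so $\beta$ is also a root of type $\tau_{12}$.
\end{proof}

\begin{proposition}\label{prop:arith}
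Theorem \ref{thm:arith} holds, and the $\FI$-group $K$ in it is good.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cong} and Lemma \ref{lem:coset}, there is a $c$, independent of $n\in4\Z$, such that $\Gamma_\infty(n)$ is generated by the $\fS$-conjugates of $\Gamma_c(n)$.

Let $g\in\Gamma_c(n)$ be near $1$, and let $j\leq c<l$. Lemma \ref{lem:roots}, applied to $ge_j-e_l$, gives $g\tau_{jl}g^{-1}\in\tau_{jl}K_\infty$. These transpositions generate $\fS$, so
\begin{equation}\label{eq:comm}
g\sigma g^{-1}\sigma^{-1}\in K_\infty\qquad\text{for all }\sigma\in\fS.
\end{equation}
Taking $\sigma$ to move the support of $g$ far away, we see that $g$ normalizes $K_\infty$. The elements that normalize $K_\infty$ and satisfy \eqref{eq:comm} form a group normalized by $\fS$. By Lemma \ref{lem:neat}, this group contains $\Gamma_\infty(n)$ for some $n$, which we now fix.

Put $L_S=K_\infty\cap\Gamma_S(n)$. By \eqref{eq:comm}, each generator of $\Gamma_k(n)$ is congruent modulo $L_k$ to its $\fS_k$-conjugates. Hence $\Gamma_k(n)=L_k\Gamma_S(n)$ whenever $|S|\geq c$. So the coset complexes of $L$ and $\Gamma(n)$ agree in dimensions below $k-c$. By Proposition \ref{prop:cong} and Lemma \ref{lem:coset}, $L$ is stable and is generated by some $L_{c'}$.

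Let $\sigma,\sigma'$ move $[k]$ to two further disjoint sets. For $g,g'\in\Gamma_k(n)$, the commutator of $g\sigma g^{-1}\sigma^{-1}$ and $g'\sigma'g'^{-1}\sigma'^{-1}$ is $[g,g']$. The same computation applies to words in such elements. The arithmetic group $\Gamma_k(n)$ is finitely generated, so its commutator subgroup lies in a finitely generated subgroup of $L_\infty$. In particular $L_k$ contains this commutator subgroup, and the quotient is a finitely generated abelian group.

It follows that $L_{c'}$ lies in a finitely generated subgroup of $L_\infty$, and hence in some $K_{c''}$. So $L$ is finitely generated, and $L_k\subset K_k$ for large $k$. This proves Theorem \ref{thm:arith}. For large $k$, the group $L_k$ is the kernel of $K_k\to\U_k(A/nA)$. So $K$ is good by Proposition \ref{prop:finite} and Lemma \ref{lem:ext}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
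Regard $K$ as a subgroup of $\U(A)$, where $A\subset R\times R^{\mathrm{op}}$ is the entry ring. Let $e$ be the exponent of the torsion ideal $A_{\mathrm{tors}}$. The kernel of $K\to\U(A/A_{\mathrm{tors}})$ embeds in $\U(A/eA)$, so it is good by Proposition \ref{prop:finite}. We may thus assume that $A$ is torsion-free. As in the finite case, we may also divide by the nilpotent ideal $A\cap\mathrm{rad}(A\otimes\Q)$. So assume that $B=A\otimes\Q=B_0\times B_1$ is semisimple, in the notation of Section \ref{sub:mon}. Let $P$ be the image of $K$ in $\U(B_0)$, and let $K'\subset\U(B_1)$ be the kernel.

We first show that $K'$ is good. Let $I\subset B_1$ be the $\Q$-span of the off-diagonal entries of elements of $K'_\infty$. This group is normal in $G$. Conjugating by a refinement at the row of such an entry shows that $I$ is a left ideal. It is $*$-stable, so it is a product of $*$-simple factors.

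On a simple module for one of the other factors, $K'_\infty$ acts by diagonal matrices. We claim that it acts trivially. Otherwise take $k\in K'_\infty$ and a nonzero $w$ in the image of $k-1$. Choose $g\in G$ such that the number of nonzero entries of $gw$ exceeds the rank of $k-1$. Then $gkg^{-1}$ is not diagonal, a contradiction.

So $K'\subset\U(I)$, and its entry ring is an order in $I$. It is also splitting. Indeed, if $v\neq0$ lies in a simple $I$-module, then $av\neq0$ for some off-diagonal entry $a$, and we can conjugate by a refinement that spreads out $av$. By Proposition \ref{prop:arith}, $K'$ is good.

For $P$ we use \eqref{eq:mon}. By Lemmas \ref{lem:perm} and \ref{lem:product}, it suffices to show that $H_1=\bigcup_kH_1(k)$ is finitely generated. Here $H_1(k)$ is the projection of $N_k$ to the first factor. This is the only place where the hypotheses (a), (b) or (c) are used.

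In case (b), $H_1$ lies in the unit group of a commutative order, which is a finitely generated abelian group.

In case (c), $N_k$ has finite index in $P_k$, and images of arithmetic groups are arithmetic \cite{Bor}. So the $H_1(k)$ form an increasing chain of arithmetic groups preserving one lattice. Their subgroups of level $3$ have bounded index and connected Zariski closures. These closures eventually stabilize, and therefore so does the chain.

In case (a), consider the $\Theta$-tuples of distinct blocks $e_jV_\theta$ that lie in the $P_\infty\fS$-orbit of the tuple in the first coordinate. They form finitely many $\fS$-orbits. Each tuple has an associated vector space, the sum of the corresponding spaces $V_\theta$. Elements of $P_\infty\fS$ induce isomorphisms between these spaces, and permutations induce identities. These isomorphisms form a groupoid whose objects are the $\fS$-orbits. It is finitely generated, since $P_\infty\fS$ is generated by $\fS$ and finitely many finitary matrices. So its vertex group $\tilde H\subset\Aut(V)$ is finitely generated. For large $k$, all of $\tilde H$ is induced by elements of $P_k\fS_k$, in which $N_k$ has finite index. Hence $H_1$ has finite index in $\tilde H$.

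This proves that $K$ is good. In the last statement of the theorem, $\fS_k$ acts trivially on $H_i(K_k;V_k)$, because it acts by inner automorphisms of the pair $(K_k,V_k)$. Apply Proposition \ref{prop:FI}(v).
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Spaces with nontrivial fundamental group}

The following is the covariant form of the argument in \cite[Section 4.1]{KM}.

\begin{lemma}\label{lem:serre}
Let $X$ be a functor from $\FI$ to the homotopy category of pointed $1$-connected CW complexes. Then all $\pi_i(X)$ have finite degree if and only if all $H_i(X;\Z)$ do.
\end{lemma}

\begin{proof}
Let $V$ have finite degree. The proof of Lemma \ref{lem:ext}(iii), with free modules generated in finite degree, shows that $H_i(K(V,1))$ has finite degree. Here we use that $\Lambda^qP$ is the image of antisymmetrization on $P^{\otimes q}$. The bar spectral sequence gives the same for $K(V,n)$, by induction on $n$. Now apply Proposition \ref{prop:FI}(i) to the Serre spectral sequences of the Postnikov tower for one implication, and of the Whitehead tower for the other. These spectral sequences are natural for pointed homotopy classes of maps.
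\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
By Lemma \ref{lem:serre}, the homology groups of the universal cover $\tilde X$ are $\pi_1(X)$-modules of finite degree. By Theorem \ref{thm:main} and Lemma \ref{lem:ext}, $\pi_1(X)$ is good. Apply Proposition \ref{prop:FI}(i) to the spectral sequence $H_p(\pi_1(X);H_q(\tilde X))\Rightarrow H_{p+q}(X)$.
\end{proof}

\subsection{Homotopy automorphisms of wedge sums}

\begin{proof}[Proof of Theorem \ref{thm:wedge}]
Put $W_S=X^{\vee S}$. Extension by the identity makes $\hAut_*(W_S)$ a functor on $\FI$. We check the hypotheses of Theorem \ref{thm:spaces} for its classifying space.

By Lemma \ref{lem:serre} and Serre's finiteness theorem, the $\FI$-modules $\pi_n(W)$ are finitely generated. For $i\geq1$, the cells of $X$ give a finite filtration of $\pi_i\hAut_*(W_S)$ by subquotients of the modules $\Z^S\otimes\pi_n(W_S)$. So these homotopy groups are finitely generated $\FI$-modules.

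Let $\Lambda=\tilde H_*(X;\Z)$. The group $\pi_0\hAut_*(W_S)$ maps to $\GL_S(\mathrm{End}\,\Lambda)$. Its image satisfies hypothesis (c) of Theorem \ref{thm:main}, by the arithmeticity theorem of Sullivan and Wilkerson \cite{Sul,Wil}. Inside the kernel, let $F_1$ be the subgroup of maps that are chain homotopic to the identity. The quotient of the kernel by $F_1$ embeds in the finitely generated $\FI$-module $\bigoplus_n\mathrm{Ext}(\Lambda_n^S,\Lambda_{n+1}^S)$.

Let $p_n\colon W\to P_nW$ be the Postnikov sections, and let $F_n\subset F_1$ consist of the $f$ with $p_nf\simeq p_n$. This subgroup is trivial for $n\geq\dim X$. The group $M=H^n(W;\pi_nW)$ acts transitively on the homotopy classes of maps to $P_nW$ lifting $p_{n-1}$. Let $M'$ be the stabilizer of $p_n$. For $f\in F_{n-1}$, write $p_nf=\delta(f)\cdot p_n$ with $\delta(f)\in M/M'$. Precomposition with an element of $F_1$ acts trivially on $M$, so $\delta$ is a homomorphism with kernel $F_n$. It is compatible with extension by the identity, where
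\[M_S=\bigoplus_{s\in S}H^n(X;\pi_nW_S)\]
is an $\FI$-module by extension by zero. This module is finitely generated, so $F_{n-1}/F_n$ is as well.

By Theorem \ref{thm:spaces}, $H_i(B\hAut_*(W))$ has finite degree. The symmetric groups act on it by inner automorphisms, and hence trivially. Apply Proposition \ref{prop:FI}(v).
\end{proof}

\subsection{Algebraic examples}

Automorphism groups of direct powers contain the permutation matrices. In the following cases they are finite or arithmetic, so Theorem \ref{thm:main} applies to them.

\begin{corollary}
The following families have homological stability, also with twisted coefficients as in Theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item The isometry groups of $L^{\oplus k}$, for any quadratic or hermitian lattice $L$ over an order in a semisimple $\Q$-algebra with involution. This includes families of cocompact lattices.
\item The automorphism groups of $\Lambda^{\oplus k}$, where $\Lambda$ is a finite or finitely generated free abelian group with any family of multilinear operations and forms. Examples are rings and Lie rings.
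\end{enumerate}
\end{corollary}

\end{document}
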